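\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}

\begin{document}
\title{\bf Beyond the square-root rate in nonconvex Hamilton--Jacobi equations with state constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vanishing viscosity limit for $\lambda u+H(Du)=f$ with state constraints, where $f$ is Lipschitz and $H$ is superlinear but not necessarily convex. For analytic, and more generally subanalytic, Hamiltonians in the plane, we determine exactly when the Crandall--Lions rate $\ve^{1/2}$ can be improved. If $H$ is constant on no segment and its local extrema are isolated, the error is $\mathcal O(\ve^\beta)$ with $\beta>1/2$. Otherwise it is of exact order $\ve^{1/2}$ for some $f$. The same alternative holds in all dimensions $n\ge2$ for radial and for quasiconvex Hamiltonians. For the Cauchy problem on the line we find the sharp rate for every Hamiltonian whose inflection points have finite order. It equals $\ve^{3/5}$ when they are nondegenerate, and the upper bound extends to monotone difference schemes.

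\medskip
{\footnotesize\noindent{\bf Keywords.} Nonconvex Hamiltonians, vanishing viscosity, state constraints, optimal rates, monotone schemes

\smallskip\noindent{\bf AMS Mathematics Subject Classification.} 35B25, 35D40, 35F21, 49L25, 65M15}
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain with Lipschitz boundary, let $\lambda>0$, and let $H:\R^n\to\R$ be a locally Lipschitz function such that
\begin{equation}\label{coer}
H(\xi)\ \ge\ a|\xi|^p-1/a\qquad\text{for some } a>0,\ p>1.
\end{equation}
Given $f\in\Lip(\ov\Omega)$, we compare the state-constraint problem
\begin{equation}\label{HJ}
\begin{cases}
\lambda u+H(Du)\le f&\text{in }\Omega,\\
\lambda u+H(Du)\ge f&\text{on }\ov\Omega,
\end{cases}
\end{equation}
with its viscous approximation
\begin{equation}\label{HJe}
\begin{cases}
\lambda u^\ve+H(Du^\ve)-\ve\Delta u^\ve\le f&\text{in }\Omega,\\
\lambda u^\ve+H(Du^\ve)-\ve\Delta u^\ve\ge f&\text{on }\ov\Omega .
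\end{cases}
\end{equation}
Problem \eqref{HJ} has a unique Lipschitz viscosity solution $u$, and every Lipschitz subsolution in $\Omega$ lies below every continuous supersolution on $\ov\Omega$; see \cite{CDL,Soner}. By a solution of \eqref{HJe} we mean an upper semicontinuous subsolution $u^\ve:\Omega\to\R$, bounded below, whose lower semicontinuous envelope $u^\ve_*$ satisfies the supersolution test at all points of $\ov\Omega$ where it is finite. By Perron's method, the supremum of all subsolutions is such a function. For $H=|\xi|^p$ it is the solution of Lasry and Lions \cite{LL89}, which blows up on $\partial\Omega$ when $p\le2$. We therefore look for estimates of the form
\begin{equation}\label{rate}
u^\ve-u\ge-C\ve^\beta\ \text{ in }\Omega,\qquad
u^\ve-u\le C\ve^\beta\ \text{ in }
\begin{cases}\Omega&\text{if }p>2,\\ \{x\in\Omega:\dist(x,\partial\Omega)\ge C\ve^\beta\}&\text{if }p\le2,\end{cases}
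\end{equation}
valid for all small $\ve$ and all solutions of \eqref{HJe}.

For $H=|\xi|^p$ and nonnegative data vanishing on $\partial\Omega$, the exponent $1/2$ was obtained by Han and Tu \cite{HT} for $p\le2$, and by Dutta, Nguyen and Tu \cite{DNT} for $p>2$. Both papers improve the upper bound for certain semiconcave data, and \cite{DNT} leaves the upper bound for general Lipschitz data open. Without a boundary, the exponent $1/2$ is classical and requires no convexity \cite{CL,Evans,Fleming}. It is attained by Hamiltonians that are affine on an interval \cite{QSTY}. Chaintron and Daudin \cite{CD} and Cirant and Goffi \cite{CG} showed that it improves to $\ve|\log\ve|$ for uniformly convex Hamiltonians and semiconcave data, and \cite{CG} also gives exponents above $1/2$ for $|\xi|^p$, $p>2$.

These improvements rest on convexity. For nonconvex $H$, the faster uniform estimates known to us require a priori bounds on second derivatives of the solutions, as in \cite{CGM}. The nearest result in the presence of shocks is due to Tang, Teng and Xin \cite{TTX}. They found fractional $L^1$ rates for nonconvex scalar conservation laws, assuming that the solution is piecewise smooth.

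This raises the question of which property of $H$ is responsible for a rate better than $\ve^{1/2}$. Our main result answers it in the plane for subanalytic Hamiltonians. This class contains all real analytic functions and is closed under finite maxima and minima.

\begin{theorem}\label{main}
Let $H$ be subanalytic. Assume that $n=2$, or that $n\ge2$ and $H$ is radial or quasiconvex. Consider the condition
\begin{itemize}
\item[{\rm(N)}] $H$ is constant on no line segment, and each bounded set contains only finitely many local extremum points of $H$.
\end{itemize}
Then the following alternative holds.
\begin{itemize}
\item[{\rm(i)}] If {\rm(N)} holds, then for every $f\in\Lip(\ov\Omega)$ the estimate \eqref{rate} holds with some $\beta>1/2$.
\item[{\rm(ii)}] If {\rm(N)} fails, then \eqref{rate} holds with $\beta=1/2$, and there are $f\in\Lip(\ov\Omega)$, a ball $B\Subset\Omega$ and $c>0$ such that $\sup_B|u^\ve-u|\ge c\,\ve^{1/2}$ for all small $\ve$.
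\end{itemize}
\end{theorem}

A real analytic function satisfying \eqref{coer} is constant on no segment. For such Hamiltonians in the plane, \emph{the exponent $1/2$ can be improved if and only if the local extrema are isolated}. Saddle points and nonconvex level curves are no obstruction. For instance, the exponent is exactly $1/2$ for the double well $(|\xi|^2-1)^2$, although its graph contains no segment. It is larger than $1/2$ for $(|\xi|^2-1)^2+b\cdot\xi$ with any $b\in\R^2\setminus\{0\}$.

Part (i) follows from a criterion valid in all dimensions. Recall that $F$ is strictly quasiconvex on a convex set if $F<\max\{F(\xi),F(\xi')\}$ on the open segment between any two distinct points $\xi,\xi'$ of the set. We call $\xi$ a \emph{definite} point if $H$ or $-H$ is strictly quasiconvex on a ball centered at $\xi$, and an \emph{indefinite} point otherwise.

\begin{theorem}\label{general}
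For every $n\ge1$ and $f\in\Lip(\ov\Omega)$, the estimate \eqref{rate} holds with $\beta=1/2$. If $H$ is subanalytic and each level set of $H$ contains only finitely many indefinite points, it holds with some $\beta>1/2$.
\end{theorem}

The first assertion includes the $\ve^{1/2}$ upper bound left open in \cite{DNT}. The exponent in the second is not explicit and may depend on the range of momenta allowed by the data. For evolution in one space variable, the same method gives the optimal exponent. Let $u^\ve$, $\ve\ge0$, solve
\begin{equation}\label{cauchy}
u^\ve_t+H(u^\ve_x)-\ve u^\ve_{xx}=f(x,t)\ \text{ in }\R\times(0,\infty),\qquad u^\ve(\cdot,0)=u_0,
\end{equation}
where $f$ and $u_0$ are bounded and Lipschitz. Here \eqref{coer} is not needed.

\begin{theorem}\label{line}
Let $m\ge2$ and $H\in\mathcal C^m(\R)$, and assume that $H'',\dots,H^{(m)}$ have no common zero. Then for every $T>0$ and all small $\ve$,
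\[
\|u^\ve-u^0\|_{L^\infty(\R\times[0,T])}\ \le\ C\ve^{\frac m{2m-1}} .
\]
If $m$ is the least integer with this property, there are data $f,u_0$ for which the reverse inequality holds, with another positive constant, for all small $\ve$.
\end{theorem}

Thus the sharp rate for a nonconvex $H$ with nondegenerate inflection points is $\ve^{3/5}$. Corollary \ref{scheme} gives the same upper bound for the monotone schemes of Crandall and Lions.

The proofs localize the doubling of variables in momentum. We penalize $x-y$ with the Legendre transform of a convex weight $G$, and we look at the momentum $\xi_0$ at a maximum point. If $\xi_0$ is close to an indefinite point, we arrange that $D^2G$ is large there, which makes the viscous error small. This is possible because $G$ depends on the level $f-\lambda u$, and each level has only finitely many indefinite points. If $\xi_0$ is far from these points, we make a second perturbation, small enough that only momenta near $\xi_0$ occur, and use the local shape of $H$.

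Several ingredients are adapted from earlier work. Giving extra weight to momenta where convexity degenerates is related to the truncation used for $|\xi|^p$ in \cite{CG}. Our second perturbation combines sup- and inf-convolutions \cite{LL86}, mollification as in \cite{Krylov}, and an envelope argument in the spirit of \cite{ALL}. Testing with paraboloids on balls of fixed radius comes from \cite{CS}. The inward shift at the boundary is due to Soner \cite{Soner}, and the barriers in Lemma \ref{annulus} are of the type used in \cite{CLP,LL89}. The method does not cover saddle-shaped level surfaces, so the classification of general Hamiltonians in dimensions $n\ge3$ remains open.

Section \ref{sec2} contains the comparison estimate behind all the upper bounds. Theorems \ref{main} and \ref{general} are proved in Section \ref{sec3}, and Theorem \ref{line} in Section \ref{sec4}.

\section{Quasiconvex functions and approximate viscosity solutions}\label{sec2}

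In this section $H$ is only assumed to be locally Lipschitz. We fix $L\ge1$ and consider two scales $0<\ve\le\ell\le1$.

\subsection{Definitions}

\begin{definition}
A function $F$ is \emph{$(\kappa,\ell)$-convex} on a closed ball $B$ if for every $\bar\xi\in B$ there is $\nu\in\R^n$ such that, for all $\xi\in B$,
\begin{gather}
\nu\cdot(\xi-\bar\xi)+\kappa|\xi-\bar\xi|^2\ \le\ \big(F(\xi)-F(\bar\xi)\big)^++\ell,\label{Q1}\\
\nu\cdot(\xi-\bar\xi)\ge0\quad\Longrightarrow\quad F(\xi)\ge F(\bar\xi).\label{Q2}
\end{gather}
\end{definition}

Let $\xi$ be a random vector in $B$ with mean $\bar\xi$ and variance $S^2=\mathbb E|\xi-\bar\xi|^2$. Since $\nu\cdot(\xi-\bar\xi)$ has mean zero, \eqref{Q1} and \eqref{Q2} give
\begin{gather}
\kappa S^2\ \le\ \mathbb E\big(F(\xi)-F(\bar\xi)\big)^++\ell,\label{J1}\\
F(\xi)-F(\bar\xi)\ \ge\ \kappa|\xi-\bar\xi|^2-\ell\quad\text{with positive probability.}\label{J2}
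\end{gather}

Next, let $u:\R^n\to[-\infty,\infty)$ be upper semicontinuous and let $v:\R^n\to(-\infty,\infty]$ be lower semicontinuous. The infinite values will encode state constraints and grids. We call a couple $(x,y)$ \emph{active} if $|x-y|<\ell$ and $u(x)>v(y)$.

\begin{definition}
The pair $(u,v)$ has \emph{gap $\sigma$} on a set $B\subset\R^n$ if the active couples form a bounded set and there is an $L$-Lipschitz function $c:\R^n\to\R$ such that, for every active $(x,y)$, every $\xi\in B$ and every $K\ge0$,
\begin{align}
u(x+h)\le u(x)+\xi\cdot h+\tfrac K2|h|^2\ \text{ for all }|h|\le\ve\quad&\Longrightarrow\quad H(\xi)\le c(x)-\sigma+\ve K,\label{sub}\\
\xi\in D^-v(y)\quad&\Longrightarrow\quad H(\xi)\ge c(y).\label{super}
\end{align}
\end{definition}

\subsection{An estimate near one momentum}

\begin{lemma}\label{local}
Let $\delta,\kappa\in(0,1]$, $|\xi_0|\le R$, $|h_0|\le\ell/4$, $0<\rho\le\ell/2$ and $\ve^2\le C_1\kappa\ell\rho^2$. Assume that $H$ or $-H$ is $(\kappa,\ell)$-convex on $\ov B_{2\delta}(\xi_0)$, and that $(u,v)$ has gap $\sigma$ on this ball. Assume also that, for some $M>(R+1)\ell$,
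\begin{equation}\label{cone}
u(x)-v(y)\ \le\ M+\xi_0\cdot(x-y-h_0)+\delta|x-y-h_0|\qquad\text{whenever }|x-y-h_0|\le\rho,
\end{equation}
with equality at some couple $(y_*+h_0,y_*)$. If $\ell$ is small in terms of $C_1$, then $\sigma\le C\ell$, where $C$ depends only on $n,L,C_1$.
\end{lemma}

\begin{proof}
{\bf 1.} Replace $u(x)$, $v(y)$ and $H(\xi)$ by $u(x+h_0)-\xi_0\cdot x-M$, $v(y)-\xi_0\cdot y$ and $H(\xi_0+\xi)$. Then
\begin{equation}\label{cone0}
u(x)-v(y)\le\delta|x-y|\ \text{ for }|x-y|\le\rho,\qquad u(y_*)=v(y_*).
\end{equation}
Since $M>(R+1)\ell$, every couple with $|x-y|\le\rho$ and $u(x)-v(y)\ge-\delta\rho$ comes from an active couple of the original pair. Put $r=\rho/100$. Then $\ve^2\le C\kappa\ell r^2$, so $\ve\le r/16$ for small $\ell$. Define
\[
\chi(z)=2\delta\big(\sqrt{r^2+|z|^2}-r\big),
\]
\[
U(x)=\max_{|z|\le30r}\{u(x+z)-\chi(z)\},\qquad V(y)=\min_{|z|\le30r}\{v(y+z)+\chi(z)\}.
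\]
The functions $U$ and $-V$ are upper semicontinuous, and $U(y_*)\ge V(y_*)$. Set $\sigma'=\sigma-2L\ell$. We may assume that $\sigma'\ge0$.

\step{2} We claim the following. \emph{Suppose that $|x_1-y_1|\le r$ and $U(x_1)-V(y_1)\ge-2\delta r$. Then $U$ and $V$ are $2\delta$-Lipschitz on $B_{3r}(y_1)$, and $U$ is semiconvex there. At all points of this ball, $U$ satisfies \eqref{sub} and $V$ satisfies \eqref{super}, with $\sigma'$ in place of $\sigma$ and a constant $c_0$ in place of $c$. Such points $y_1$ form a bounded set.}

First let $|x-y|\le4r$ and $U(x)-V(y)\ge-10\delta r$, and let $z,z'$ be optimal for $U(x)$ and $V(y)$. By \eqref{cone0},
\[
-10\delta r\ \le\ \delta\big(4r+|z|+|z'|\big)-2\delta\big(|z|+|z'|-2r\big).
\]
Hence $|z|+|z'|\le18r$. Moreover, $(x+z,y+z')$ comes from an active couple.

This applies to $(x_1,y_1)$ and proves the last assertion. Since $\chi$ is $2\delta$-Lipschitz, using the optimal points for $(x_1,y_1)$ as competitors gives
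\[
U(x)\ge U(x_1)-8\delta r,\qquad V(y)\le V(y_1)+6\delta r\qquad\text{for }x,y\in B_{3r}(y_1).
\]
So the first observation also applies to $(x,y_1)$ and $(x_1,y)$. All optimal displacements on $B_{3r}(y_1)$ therefore have length at most $18r$, and a point that is optimal for one $x$ in this ball is a competitor for every other. It follows that on this ball $U$ is a supremum of functions $u(w)-\chi(w-\cdot)$, and $V$ is an infimum of functions $v(w)+\chi(w-\cdot)$. This gives the regularity.

Finally, a test function for $U$ at $x$ translates into one for $u$ at $x+z$, and likewise for $V$. Its slope lies in $\ov B_{2\delta}$. In the original coordinates the contact point is within distance $\ell$ of $y_1$. The claim follows with $c_0=c(y_1)-L\ell$.

\step{3} Assume that $-H$ is $(\kappa,\ell)$-convex. Let $\varrho$ be the probability density proportional to $((r^2-|h|^2)^+)^4$, and let $V_r=V*\varrho$, which is lower semicontinuous. By Step 2, $U(y_*)-V_r(y_*)\ge-2\delta r$. If $U(x_1)-V_r(x_1)\ge-2\delta r$, then Step 2 applies with some $y_1\in\ov B_r(x_1)$. Hence $U-V_r$ attains its maximum at such a point $x_1$.

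Regard $\xi(h)=DV(x_1-h)$ as a random vector under $\varrho\,dh$. Its mean is $\bar\xi=DV_r(x_1)$; let $S^2$ be its variance. Since $\int|D\varrho|^2/\varrho\le C/r^2$,
\[
|D^2V_r(x_1)|=\Big|\int(\xi-\bar\xi)\otimes D\varrho\,dh\Big|\le\frac{CS}r,\qquad |D^3V_r|\le\frac C{r^2}\ \text{ on }B_r(x_1).
\]
Thus \eqref{sub} applies to $U$ at $x_1$ with slope $\bar\xi$ and $K=CS/r+C\ve/r^2$. Together with \eqref{super}, it gives
\[
H(\bar\xi)-H(\xi)\ \le\ -\sigma'+C\sqrt{\kappa\ell}\,S+C\ell\qquad\text{almost surely.}
\]
Now \eqref{J1} for $F=-H$ yields $\kappa S^2\le C\ell$, and then \eqref{J2} yields $\sigma'\le C\ell$.

\step{4} Assume now that $H$ is $(\kappa,\ell)$-convex. Put $b=96\ve/\kappa$ and $\psi(h)=-b\log(1-|h|^2/r^2)$. We maximize
\[
\Psi(y,\mu)=\int\big(U(y+h)-\psi(h)\big)\,d\mu(h)-V(y)
\]
over $y\in\R^n$ and probability measures $\mu$ on $\ov B_r$ with mean zero. This functional is upper semicontinuous, and it is nonnegative at $y_*$ when $\mu$ is the Dirac mass at $0$. If $\Psi(y,\mu)\ge0$, then $U(y+h)\ge V(y)$ for some $|h|\le r$, so Step 2 applies with $y_1=y$. Hence there is a maximizer $(y_1,\mu)$.

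Let $\Upsilon$ be the concave envelope of $U(y_1+\cdot)-\psi$ on $B_r$, and let $\zeta$ be a supergradient of $\Upsilon$ at $0$. By the optimality of $\mu$, the integral in $\Psi(y_1,\mu)$ equals $\Upsilon(0)$. Therefore
\begin{equation}\label{touch}
U(y_1+h)\le\Upsilon(0)+\zeta\cdot h+\psi(h)\ \text{ on }B_r,\quad\text{with equality $\mu$-almost everywhere.}
\end{equation}
At points of equality the semiconvex function $U$ is differentiable, with gradient $\xi(h)=\zeta+D\psi(h)\in\ov B_{2\delta}$. Let $\bar\xi$ and $S^2$ be the mean and variance of $\xi$ under $\mu$. For $y$ near $y_1$, maximality and semiconvexity give
\[
V(y)-V(y_1)\ge\int\big(U(y+h)-U(y_1+h)\big)\,d\mu\ge\bar\xi\cdot(y-y_1)-\frac\delta r|y-y_1|^2 .
\]
Thus $\bar\xi\in D^-V(y_1)$, and $H(\bar\xi)\ge c_0$.

\step{5} It remains to test $U$ at the points of equality in \eqref{touch}. With $w(h)=b/(r-|h|)$, direct computation gives
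\[
|D\psi|\le w,\qquad D\psi\cdot h\ge rw-2b,\qquad D^2\psi\le\frac{2w^2}b\,I .
\]
Since $\mu$ has mean zero,
\[
\Big|\int D\psi\,d\mu\Big|\le\int w\,d\mu\le\frac1r\int(\xi-\bar\xi)\cdot h\,d\mu+\frac{2b}r\le S+\frac{2b}r .
\]
Consequently, $\mu$-almost everywhere,
\[
w\ \le\ |D\psi|+\frac{2b}r\ \le\ |\xi-\bar\xi|+S+\frac{4b}r .
\]
In particular $\ve/(r-|h|)=\ve w/b\le8\ve/b+4\ve/r\le1/2$. Hence $D^2\psi\le KI$ on $\ov B_\ve(h)$, with $K=8w(h)^2/b$. Note that $\ve K=\kappa w^2/12$ and $\kappa b^2/r^2\le C\ell$. By \eqref{touch} and \eqref{sub},
\[
H(\xi)-H(\bar\xi)\ \le\ -\sigma'+\frac\kappa4\big(|\xi-\bar\xi|^2+S^2\big)+C\ell\qquad\text{$\mu$-almost everywhere.}
\]
As before, \eqref{J1} yields $\kappa S^2\le C\ell$, and then \eqref{J2} yields $\sigma'\le C\ell$.
\end{proof}

\subsection{A comparison estimate}

\begin{definition}\label{admit}
Let $\beta\in[1/2,2/3]$. We say that $H$ \emph{admits the exponent $\beta$ on $\ov B_R$} if there is $C_0\ge1$ with the following property. For all small $\ve$ and $\ell=\ve^\beta$ there is a function $G:\R\times\ov B_R\to[0,C_0]$ such that:
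\begin{itemize}
\item $G(E,\xi)$ is $C_0$-Lipschitz in $E$, of class $\mathcal C^2$ in $\xi$, and $D^2_\xi G\ge I$;
\item if $|\xi_0|\le R$ and $|H(\xi_0)-E|\le\ve^{1/4}$, there are $\delta\in[\ve^{1/4},1]$ and $g\in(0,1/\delta]$ such that $D^2_\xi G(E,\cdot)\ge(g/C_0)I$ on $\ov B_\delta(\xi_0)\cap\ov B_R$, and one of the following holds:
\begin{itemize}
\item[{\rm(A)}] $g=\ve/\ell^2$;
\item[{\rm(B)}] $H$ or $-H$ is $(\kappa,\ell)$-convex on $\ov B_{2\delta}(\xi_0)$ for some $\kappa\le1$ with $\ve^2\le C_0\kappa\ell^3(g\delta)^2$.
\end{itemize}
\end{itemize}
\end{definition}

Every $H$ admits the exponent $1/2$, with $G=|\xi|^2$ and $g=\delta=1$. If $H$ admits $\beta$, so does $\check H(\xi)=-H(-\xi)$, with the weight $G(-E,-\xi)$.

\begin{proposition}\label{comp}
Let $R=8(L+1)$, and assume that $H$ admits the exponent $\beta$ on $\ov B_R$. There are $A,\ve_0>0$ such that the following holds for $\ve\le\ve_0$ and $\ell=\ve^\beta$. If $(u,v)$ has gap $A\ell$ on $\ov B_{R+3}$ and
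\begin{equation}\label{coarse}
\sup_{|x-y|\le\ell}\{u(x)-v(y)\}\ \le\ \sup_{|x-y|\le\ell/8}\{u(x)-v(y)\}+L\ell,
\end{equation}
then $u\le v+A\ell$ in $\R^n$.
\end{proposition}

\begin{proof}
Let $A\ge R+2$, and suppose that $u>v+A\ell$ somewhere. We show that $A\le C$, where $C$ denotes constants independent of $A,\ve,u,v$.

\step{1} Define
\[
\phi(E,h)=\max_{|\xi|\le R}\Big\{\xi\cdot h-\frac\ell{C_0}G(E,\xi)\Big\}.
\]
This function is $\ell$-Lipschitz in $E$ and satisfies $R|h|-\ell\le\phi\le R|h|$. Since the active couples form a bounded set, the function
\[
u(x)-v(y)-\phi\big(c(y),x-y\big),\qquad |x-y|\le3\ell/4,
\]
attains its maximum at some $(x_0,y_0)$, and $M=u(x_0)-v(y_0)>(A-1)\ell$. Put $h_0=x_0-y_0$ and $E_0=c(y_0)$. By \eqref{coarse} we have $R|h_0|\le R\ell/8+(L+1)\ell$, that is, $|h_0|\le\ell/4$. Setting $\tilde v(y)=v(y)+L\ell|y-y_0|$, we obtain
\begin{equation}\label{frozen}
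u(x)-\tilde v(y)\le M+\phi(E_0,x-y)-\phi(E_0,h_0)\qquad\text{for }|x-y-h_0|\le\ell/2,
\end{equation}
with equality at $(x_0,y_0)$.

The pair $(u,\tilde v)$ has gap $(A-C)\ell$ on $\ov B_{R+2}$, with $c-C\ell$ in place of $c$. Only \eqref{super} at $y_0$ needs an argument. If $\xi\in D^-\tilde v(y_0)$, then $v(y)-\xi\cdot y+2L\ell|y-y_0|$ has a strict local minimum at $y_0$. Replacing $|y-y_0|$ by $(|y-y_0|^2+j^{-2})^{1/2}$ gives local minimizers $y_j\to y_0$ with $v(y_j)\to v(y_0)$. For large $j$ the couple $(x_0,y_j)$ is active, and $D^-v(y_j)$ contains a vector within $2L\ell$ of $\xi$. Hence $H(\xi)\ge c(y_0)-C\ell$.

\step{2} Let $\xi_0$ be the maximizer in the definition of $\phi(E_0,h_0)$. Since $D^2_\xi G\ge I$,
\begin{equation}\label{quad}
\phi(E_0,h_0+h)\le\phi(E_0,h_0)+\xi_0\cdot h+\tfrac K2|h|^2
\end{equation}
for all $h$, with $K=C_0/\ell$. By \eqref{frozen}, we can test $u$ at $x_0$ and $\tilde v$ at $y_0$ with the slope $\xi_0$. This gives
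\begin{equation}\label{basic}
E_0-C\ell\ \le\ H(\xi_0)\ \le\ E_0+(L-A)\ell+\ve K .
\end{equation}
In particular $|H(\xi_0)-E_0|\le C\ve^{1/3}\le\ve^{1/4}$. Let $\delta,g$ be given by Definition \ref{admit}, and put $\theta=\ell g/C_0^2$ and $\rho=\theta\delta/2\le\ell/2$.

The convex function $\xi\mapsto\ell G(E_0,\xi)/C_0-\xi\cdot h_0$ on $\ov B_R$ is minimal at $\xi_0$. It exceeds its minimum by at least $\frac\theta2|\xi-\xi_0|^2$ when $|\xi-\xi_0|\le\delta$. By convexity, it exceeds it by at least $\rho|\xi-\xi_0|$ elsewhere. Hence \eqref{quad} holds with $K=1/\theta$ for $|h|\le\rho$.

\step{3} In case (A), $\rho=\ve\delta/(2C_0^2\ell)\ge\ve$ for small $\ve$. Thus \eqref{basic} holds with $\ve K=\ve/\theta=C_0^2\ell$, and $A\le C$.

In case (B), $\ve^2\le4C_0^5\kappa\ell\rho^2$. Since $|h|^2/(2\theta)\le\delta|h|$ for $|h|\le\rho$, the pair $(u,\tilde v)$ satisfies \eqref{cone}. Lemma \ref{local} gives $A\le C$.
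\end{proof}

\section{Rate of convergence under state constraints}\label{sec3}

\subsection{Weights for subanalytic Hamiltonians}

We use three standard facts about a subanalytic function $H$; see \cite{DM}. Every set defined from the restriction of $H$ to a ball by polynomial inequalities, Boolean operations and quantifiers is globally subanalytic. Finitely many globally subanalytic sets and functions admit a common cylindrical decomposition into finitely many $\mathcal C^2$ cells, on which the functions are $\mathcal C^2$. A globally subanalytic function of one variable has a convergent Puiseux expansion on each side of each point. In particular, if it is positive on $(0,1)$, it is bounded below by a power of the variable near $0$.

\begin{proposition}\label{weight}
Let $H$ be subanalytic, with finitely many indefinite points in each level set. For every $R$, it admits some exponent $\beta>1/2$ on $\ov B_R$.
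\end{proposition}

\begin{proof}
{\bf 1.} Let $Z$ be the compact subanalytic set of indefinite points in $\ov B_{R+1}$. There is an integer $N\ge1$ such that the following hold for all small $\tau>0$.
\begin{itemize}
\item[(a)] If $|\xi|\le R$ and $\dist(\xi,Z)\ge\tau$, then $H$ or $-H$ is strictly quasiconvex on $B_{4\tau^N}(\xi)$.
\item[(b)] Let $\xi,\xi'\in\ov B_{R+1}$ and $|\xi-\xi'|\ge\tau$. If $F=\pm H$ is strictly quasiconvex in the open $\tau$-neighborhood of $[\xi,\xi']$, then
$F\big(\frac{\xi+\xi'}2\big)\le\max\{F(\xi),F(\xi')\}-\tau^N$.
\end{itemize}
Indeed, for fixed $\tau$, compactness gives a positive radius in (a) and a positive decrement in (b). The best such quantities, truncated at $1$, are globally subanalytic functions of $\tau$.

The set $\{(H(z),z):z\in Z\}$ has finite fibers over its first coordinate. By cell decomposition, $Z$ is the union of a finite set $Z_0$ and finitely many $\mathcal C^1$ arcs $z_j:I_j\to Z$, where $I_j$ is a bounded open interval and $H(z_j(E))=E$. We include the endpoints of the arcs in $Z_0$. Put $d_j(E)=\dist(E,\R\setminus I_j)$. After increasing $N$, the Puiseux expansions at the endpoints give
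\begin{equation}\label{arcs}
|z_j'|\le Cd_j^{\,1/N-1},\qquad \dist(z_j,Z_0)\le Cd_j^{\,1/N}\qquad\text{on }I_j .
\end{equation}

\step{2} Set
\[
s=\ell^2/\ve=\ve^{2\beta-1},\qquad \delta_0=s^{N(2N+1)},\qquad \tau_0=s\delta_0,\qquad \tau_1=\tau_0^{N+3}.
\]
Fix $\beta\in(1/2,2/3]$ so close to $1/2$ that $\ve^{1/4}\le\tau_1^{N+1}$. With $\langle q\rangle_r=(r^2+|q|^2)^{1/2}$, define
\[
G(E,\xi)=|\xi|^2+\sum_{z\in Z_0}\langle\xi-z\rangle_s+\sum_jd_j(E)\,\langle\xi-z_j(E)\rangle_{s^{N+1}},
\]
where the $j$-th term is zero for $E\notin I_j$. By \eqref{arcs}, $G$ is bounded and Lipschitz in $E$, uniformly in $\ve$. Note also that $D^2\langle q\rangle_r\ge r^2\langle q\rangle_r^{-3}I$.

Let $|\xi_0|\le R$ and $|H(\xi_0)-E|\le\ve^{1/4}$. Suppose first that $|\xi_0-z|<s^{2N+1}$ for some $z\in Z$. We verify (A), for which $g=1/s$.
\begin{itemize}
\item If $z\in Z_0$, or $z=z_j(E')$ with $d_j(E')\le s^N$, then $\dist(\xi_0,Z_0)\le Cs$. Hence $D^2_\xi G\ge I/(Cs)$ on $\ov B_s(\xi_0)$, and we take $\delta=s$.
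\item Otherwise $z=z_j(E')$ with $d_j(E')>s^N$. Since $|E-E'|\le Cs^{2N+1}$, we have $d_j\ge s^N/2$ between $E$ and $E'$. By \eqref{arcs}, $|\xi_0-z_j(E)|\le Cs^{N+1}$. Hence $D^2_\xi G\ge I/(Cs)$ on $\ov B_\delta(\xi_0)$ with $\delta=s^{N+1}$.
\end{itemize}

\step{3} Suppose now that $\dist(\xi_0,Z)\ge s^{2N+1}$. By (a), one of the functions $F=\pm H$ is strictly quasiconvex on $B_{4\delta_0}(\xi_0)$. We verify (B) with $\delta=\delta_0$, $g=1$ and $\kappa=\ell/(2\tau_0^2)$. For these values $\kappa\le1$ and $\kappa\ell^3\delta_0^2=\ve^2/2$.

Let $\bar\xi\in\ov B_{2\delta_0}(\xi_0)$. The open convex set $\mathcal K=\{F<F(\bar\xi)\}\cap B_{4\delta_0}(\xi_0)$ lies in a half-space $\{e\cdot(\xi-\bar\xi)<0\}$ with $|e|=1$. Thus $\nu=\ell e/(2\tau_1)$ satisfies \eqref{Q2}. For $\xi\in\ov B_{2\delta_0}(\xi_0)$, write $q=\xi-\bar\xi$ and $Y=F(\xi)-F(\bar\xi)$. Then $|q|\le1$, and the left side of \eqref{Q1} is
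\[
X=\frac\ell2\Big(\frac{e\cdot q}{\tau_1}+\frac{|q|^2}{\tau_0^2}\Big).
\]
If $|q|\le\tau_1$, then $X\le\ell$. If $Y\ge\tau_1^N/2$, then $X\le\ell/\tau_1\le Y$, because $\ell\le\ve^{1/4}/2$.

In the remaining case, (b) with $\tau=\min\{|q|,\tau_0\}$ gives $F(\bar\xi+q/2)<F(\bar\xi)-\tau^N/2$. Let $L_H\ge1$ be a Lipschitz constant of $H$ on $\ov B_{R+1}$. Then $\bar\xi+q/2+\tau^Ne/(2L_H)$ belongs to $\mathcal K$, so $e\cdot q<-\tau^N/L_H$. If $|q|\le\tau_0$, this gives $X\le\ell/2$. If $|q|>\tau_0$, it gives $X\le\frac\ell2\big(\tau_0^{-2}-\tau_0^{-3}/L_H\big)\le0$. This proves \eqref{Q1}.
\end{proof}

\subsection{Upper and lower bounds of $u^\ve-u$}

\begin{lemma}\label{annulus}
Put $\omega(s)=s+s(\ve/s)^{1/(p-1)}$. If $u^\ve$ solves \eqref{HJe} and $\ov B_{2s}(y)\subset\Omega$, then
\[
\max_{\ov B_s(y)}u^\ve\le\max_{\ov B_{s/8}(y)}u^\ve+C\omega(s).
\]
If $p>2$, then also $\max_{\ov B_s(y)}u^\ve\le u^\ve(y)+C\omega(s)$. The constant is independent of $\ve,s,y$.
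\end{lemma}

\begin{proof}
Testing $u^\ve_*$ at a minimum point gives $\lambda u^\ve\ge\min f-H(0)$. Hence $a|Du^\ve|^p-\ve\Delta u^\ve\le C_2$ in the viscosity sense, with $C_2$ independent of $\ve$. On $[1/8,2)$ the function $w(t)=(2-t)^{-1/(p-1)}$ satisfies $w'\ge1/C$ and $w''+(n-1)w'/t\le C(w')^p$. For a large constant $C_3$, the function $b(x)=C_3\,\omega(s)\,w(|x-y|/s)$ therefore satisfies
\[
a|Db|^p-\ve\Delta b>C_2\qquad\text{for }s/8\le|x-y|<2s .
\]
Since $b$ blows up on the outer sphere, $u^\ve-b$ attains its maximum over this annulus on the inner sphere. This proves the first estimate. If $p>2$, then $\sum_{j\ge0}\omega(8^{-j}s)\le C\omega(s)$, and the second follows by iteration and upper semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
{\bf 1.} Extend $f$ and $u$ to Lipschitz functions on $\R^n$, and put $c=f-\lambda u$. Since $\partial\Omega$ is Lipschitz, a partition of unity gives a smooth compactly supported vector field $\mathbf n$ such that
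\begin{equation}\label{inward}
\ov B_{3t}\big(x+t\,\mathbf n(x)\big)\subset\Omega\qquad\text{for all $x\in\ov\Omega$ and all small }t>0 .
\end{equation}
Choose $L\ge1$ larger than $\Lip(c)$, $2\Lip(u)$ and twice the constant in Lemma \ref{annulus}, and let $R=8(L+1)$. We prove \eqref{rate} for every exponent $\beta$ that $H$ admits on $\ov B_R$. By Proposition \ref{weight}, this gives both assertions.

We apply Section \ref{sec2} with $n\ve$ in place of $\ve$, so that $\ell=(n\ve)^\beta$. For small $\ve$, the map $T_\ell(x)=x+\ell\,\mathbf n(x)$ is a diffeomorphism of $\R^n$ with $|DT_\ell-I|\le C\ell$. Below, $\Lambda$ is a large constant, and $C$ is independent of $\Lambda$ until $\Lambda$ is fixed.

\step{2} For the upper bound, let $\hat v=u\circ T_\ell^{-1}$ on $T_\ell(\ov\Omega)$ and $\hat v=+\infty$ elsewhere. Let $\hat u=u^\ve-\Lambda\ell$ on the closed $2\ell$-neighborhood of $T_\ell(\ov\Omega)$, and $\hat u=-\infty$ elsewhere. Lemma \ref{annulus} with $s=\ell$ gives \eqref{coarse}.

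At an active couple $(x,y)$ we have $u^\ve(x)\ge u(x)+(\Lambda-C)\ell$. For a paraboloid as in \eqref{sub}, the subsolution test then gives
\[
H(\xi)\le c(x)-\lambda(\Lambda-C)\ell+n\ve K .
\]
If $\xi\in D^-\hat v(y)$ and $y=T_\ell(y')$, then $DT_\ell(y')^{\top}\xi$ is a subgradient of $u$ at $y'$ relative to $\ov\Omega$. Hence $H(\xi)\ge c(y)-C\ell$ when $|\xi|\le R+3$. So $(\hat u,\hat v)$ has gap $(\lambda\Lambda-C)\ell$. For large $\Lambda$, Proposition \ref{comp} gives
\begin{equation}\label{shifted}
u^\ve\big(T_\ell(x)\big)\le u(x)+C\ell\qquad\text{for all }x\in\ov\Omega .
\end{equation}
The set $T_\ell(\ov\Omega)$ contains all points of $\Omega$ at distance at least $\ell\|\mathbf n\|_\infty$ from $\partial\Omega$. This proves the upper bound for $p\le2$.

Let $p>2$ and $x\in\Omega$. Choose $\theta\in(0,1)$ with $(1-\theta)\|\mathbf n\|_\infty\le1$, and put $x_j=x+\theta^j\ell\,\mathbf n(x)$. By \eqref{inward} and Lemma \ref{annulus}, $u^\ve(x_{j+1})\le u^\ve(x_j)+C\omega(\theta^j\ell)$. The same lemma shows that $u^\ve$ is continuous in $\Omega$. Summing over $j$ gives $u^\ve(x)\le u^\ve(T_\ell(x))+C\ell$, and \eqref{shifted} completes the upper bound.

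\step{3} For the lower bound we use $\check H$. Let $\hat u=-u^\ve_*-\Lambda\ell$ on $\ov\Omega$ and $\hat u=-\infty$ elsewhere, and let $\hat v=-u\circ T_\ell$ on $\R^n$. Since $\hat v$ is $L$-Lipschitz, \eqref{coarse} holds.

At an active couple $(x,y)$ we have $x\in\ov\Omega$ and $u^\ve_*(x)\le u(x)-(\Lambda-C)\ell$. For a paraboloid as in \eqref{sub}, the supersolution test on $\ov\Omega$ gives
\[
\check H(\xi)\le-c(x)-\lambda(\Lambda-C)\ell+n\ve K .
\]
Moreover $T_\ell(y)\in\Omega$ by \eqref{inward}. The subsolution test for $u$ thus gives $\check H(\xi)\ge-c(y)-C\ell$ for $\xi\in D^-\hat v(y)\cap\ov B_{R+3}$. For large $\Lambda$, Proposition \ref{comp} yields $u^\ve_*\ge u-C\ell$ on $\ov\Omega$.
\end{proof}

\subsection{Hamiltonians for which the exponent $1/2$ is optimal}

\begin{proposition}\label{slow}
Let $n\ge2$, and assume one of the following.
\begin{itemize}
\item[{\rm(a)}] $H$ is constant on a segment with midpoint $\xi_0$.
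\item[{\rm(b)}] $H$ has a local extremum at $\xi_0$, and is constant on a $\mathcal C^2$ hypersurface through $\xi_0$ with definite second fundamental form.
\end{itemize}
Then there are $f\in\Lip(\ov\Omega)$, a ball $B\Subset\Omega$ and $c>0$ such that $\sup_B|u^\ve-u|\ge c\,\ve^{1/2}$ for all small $\ve$.
\end{proposition}

\begin{proof}
{\bf 1.} We may assume that $\ov B_{2r}\subset\Omega$ with $r\le1$. Let $\xi_*$ be a global minimum point of $H$. Choose a smooth $w_0$ with $Dw_0=\xi_0$ on $\ov B_r$ and $Dw_0=\xi_*$ outside $B_{2r}$, and put
\[
f_0=\lambda w_0+H(Dw_0),\qquad H_0(q)=H(\xi_0+q)-H(\xi_0).
\]
We take $f=f_0$ outside $B_r$. By the choice of $\xi_*$, every function equal to $w_0$ near $\partial\Omega$ then satisfies the boundary condition in \eqref{HJ}. In $B_r$, the function $v=u-w_0$ solves $\lambda v+H_0(Dv)=f-f_0$. Fix $\chi\in\mathcal C_c^\infty(B_{r/2};[0,1])$ with $\chi=1$ on $\ov B_{r/4}$.

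In case (a), rotate coordinates so that $H_0=0$ on $[-\eta e_1,\eta e_1]$. Put $U(x)=\eta|x_1|$, $\gamma(\tau)=\tau e_1$ and
\[
f=f_0+\lambda\chi U+H_0\big(D(\chi U)\big).
\]
On $\{x_1=0\}$, the one-sided gradients and the semidifferentials of $\chi U$ lie in $[-\eta e_1,\eta e_1]$. Hence $f$ extends to a Lipschitz function, and $v=\chi U$.

\step{2} In case (b) we may assume that (a) fails. We treat a minimum. For a maximum, one works with $-H_0(-q)$ and reverses the signs of $v$ and $f-f_0$, exchanging sub- and supersolutions.

After a rotation, $H_0$ vanishes on the graph of a function $\varphi$ defined near $0\in\R^{n-1}$, with $\varphi(0)=0$, $D\varphi(0)=0$ and $D^2\varphi<0$. Since (a) fails, there is $\alpha>0$ such that $H_0\ge0$ on $\ov B_\alpha$ and $H_0(\alpha e_n)>0$. For small $\eta>0$ define
\[
U(x)=\max_{|q|\le\eta}\,(q,\varphi(q))\cdot x,\qquad \gamma(\tau)=\big(\tau e_1,\varphi(\tau e_1)\big),\qquad \zeta(x)=\alpha\min\{|x|,(r-|x|)^+\},
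\]
\[
f=f_0+\lambda\zeta+\chi(x)\,|x|\,H_0(\alpha x/|x|).
\]
Then $f$ is Lipschitz. The function $w_0+\zeta$ is a supersolution, because $D^-\zeta\subset\ov B_\alpha$ everywhere and $D\zeta=\alpha x/|x|$ for $0<|x|<r/2$.

The function $w_0+\chi U$ is a subsolution if $\eta$ is small. Indeed, the convex function $U$ has a supergradient only where it is differentiable, and there $H_0(DU)=0$. Also $U\le2\eta|x|\le\zeta$ in $B_{r/4}$. For $r/4\le|x|\le r/2$ and $q\in D^+(\chi U)(x)$ we have $\lambda\chi U+H_0(q)\le C\eta\le\lambda\zeta$. By comparison, $\chi U\le v\le\zeta$.

Set $k=f-f_0-\lambda v$. In both cases we have obtained
\begin{equation}\label{common}
v(0)=0,\quad v(x)\ge U(x)\ge\gamma(\tau)\cdot x,\quad k(x)\ge0,\quad H_0(\gamma(\tau))=0\qquad(|x|\le r/4,\ |\tau|\le\eta).
\end{equation}
In case (b), $U$ is positive off the half-line $[0,\infty)e_n$, and $k\ge|x|H_0(\alpha x/|x|)$ in $B_{r/4}$. By homogeneity there is $b>0$ such that
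\begin{equation}\label{pin}
U(x)+k(x)\ge b|x|\qquad\text{in }B_{r/4}.
\end{equation}

\step{3} Let $\ell=\ve^{1/2}$, and suppose that $|u^\ve-u|\le\theta^2\ell$ in $B_r$ for a small $\theta>0$. Put
\[
P(x,\tau)=\gamma(\tau)\cdot x-\theta\ell\big(\tau^2+|x|^2\big).
\]
Let $(\bar x,\bar\tau)$ minimize $u^\ve_*(x)-w_0(x)-P(x,\tau)$ over $|x|\le r/4$, $|\tau|\le\eta$. Comparison with the point $(0,0)$ gives
\begin{equation}\label{near}
U(\bar x)-\gamma(\bar\tau)\cdot\bar x+\theta\ell\big(\bar\tau^2+|\bar x|^2\big)\le2\theta^2\ell .
\end{equation}
Hence $\bar\tau^2+|\bar x|^2\le2\theta$, the minimum is interior, and $P_\tau(\bar x,\bar\tau)=0$. Define
\[
\mu=\big(2\ell+|\gamma''(\bar\tau)\cdot\bar x|\big)^{-1},\qquad \psi(x)=P\big(x,\bar\tau+\mu(x_1-\bar x_1)\big).
\]
Then $u^\ve_*-w_0-\psi$ has a local minimum at $\bar x$. At this point,
\[
D\psi=\gamma(\bar\tau)-2\theta\ell\bar x,\qquad
\Delta\psi=2\mu+\mu^2\big(\gamma''(\bar\tau)\cdot\bar x-2\theta\ell\big)-2n\theta\ell\ \ge\ \mu-2n\theta\ell .
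\]
The supersolution test and \eqref{common} yield
\begin{equation}\label{contra}
k(\bar x)+\ve\mu\le C\theta\ell,
\end{equation}
with $C$ independent of $\theta$ and $\ve$. In case (a), $\gamma''=0$. In case (b), \eqref{pin}--\eqref{contra} give $b|\bar x|\le C\sqrt\theta\,|\bar x|+C\theta\ell$, so $|\bar x|\le C\ell$. In both cases $\ve\mu\ge\ell/C$, which contradicts \eqref{contra} for small $\theta$.
\end{proof}

\subsection{The planar criterion}

\begin{lemma}\label{planar}
Let $n=2$. If $H$ is subanalytic and satisfies {\rm(N)}, then each level set of $H$ contains only finitely many indefinite points.
\end{lemma}

\begin{proof}
Otherwise some level set $\{H=E\}$, which is compact by \eqref{coer}, contains a $\mathcal C^2$ arc of indefinite points. This arc is not straight. After restricting it and rotating, it is the graph of a function $\varphi$ with $\varphi''>0$ over a compact interval $I$. Put
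\[
Q=H_{11}H_2^2-2H_{12}H_1H_2+H_{22}H_1^2,
\]
where subscripts denote partial derivatives. By cylindrical decomposition, we can shrink $I$ and find $\rho>0$ such that, on each of the strips
\[
\Sigma^\pm=\{\xi:\ \xi_1\in I,\ 0<\pm(\xi_2-\varphi(\xi_1))<\rho\},
\]
$H$ is $\mathcal C^2$ and the signs of $H_2$ and $Q$ are constant. None of these signs is zero, since $H$ is constant on no segment. If $H_2$ had opposite signs on $\Sigma^+$ and $\Sigma^-$, the arc would consist of local extremum points. So, after replacing $H$ by $-H$ if necessary, $H$ is strictly decreasing in $\xi_2$ across the whole strip.

For $E'$ near $E$, the level set $\{H=E'\}$ in the strip is the graph of a function $\varphi_{E'}$ on $I$, and $\varphi_{E'}\to\varphi$ uniformly as $E'\to E$. For $E'\ne E$, the derivative $\varphi_{E'}''=-Q/H_2^3$ has a constant nonzero sign. This sign is positive for $E'$ near $E$, because $\varphi$ is not a limit of concave functions.

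Thus, in a small disc centered at an interior point of the arc, each set $\{H\le E'\}$ is the epigraph of a strictly convex function, and $H<E'$ above its graph. Hence $H$ is strictly quasiconvex in this disc, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A quasiconvex function that is constant on no segment is strictly quasiconvex. Indeed, if its maximum over a segment is attained at an interior point, then it is constant on one side of that point. Note also that a strictly quasiconvex function has at most one local extremum point.

Assume (N). If $n=2$, Lemma \ref{planar} applies. If $H$ is quasiconvex, it is strictly quasiconvex. If $H(\xi)=h(|\xi|)$, then $h$ has no local extremum in $(0,\infty)$. It is therefore strictly increasing by \eqref{coer}, and $H$ is again strictly quasiconvex. In each case Theorem \ref{general} gives (i).

Assume that (N) fails. The estimate with $\beta=1/2$ is part of Theorem \ref{general}. If $H$ is constant on a segment, Proposition \ref{slow}(a) applies, and this covers quasiconvex $H$. Otherwise some ball contains infinitely many local extremum points. If $H$ is radial, apply Proposition \ref{slow}(b) to the sphere through a nonzero one. If $n=2$, these points contain a $\mathcal C^2$ arc, since they form a subanalytic set. The derivative of $H$ along the arc vanishes almost everywhere, so $H$ is constant on it. The arc is therefore not straight, and Proposition \ref{slow}(b) applies at a point of nonzero curvature.
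\end{proof}

\section{Sharp rate of convergence on the line}\label{sec4}

Throughout this section $H$ satisfies the assumptions of Theorem \ref{line}, $\beta=m/(2m-1)$, and $u=u^0$. We regard \eqref{cauchy} as an equation in the $(x,t)$-plane with Hamiltonian
\[
F(\xi)=H(\xi_1)+\xi_2 .
\]

\subsection{Upper bound of $|u^\ve-u|$}

\begin{lemma}\label{weight1}
For every $R$, the function $F$ admits the exponent $\beta$ on $\ov B_R$.
\end{lemma}

\begin{proof}
{\bf 1.} Let $B\subset\ov B_{R+1}$ be a closed ball of diameter at most $1$ on which $H''(\xi_1)\ge\kappa_0$, where $0<\kappa_0\le1$. For $\xi,\bar\xi\in B$ put $q=\xi-\bar\xi$, $X=DF(\bar\xi)\cdot q$ and $b=\kappa_0q_1^2/2$. Then $F(\xi)-F(\bar\xi)\ge X+b$, so
\[
\big(F(\xi)-F(\bar\xi)\big)^+\ \ge\ \tfrac12(X+b)+\tfrac14|X+b|\ \ge\ \tfrac12X+\tfrac14\big(|X|+b\big).
\]
Since $|q|^2\le C(q_1^2+|X|)$, the function $F$ is $(\kappa_0/C,\ell)$-convex on $B$, with $\nu=DF(\bar\xi)/2$. The same holds for $-F$ when $H''\le-\kappa_0$. If $m=2$, then $\ell^3=\ve^2$, and (B) holds everywhere with $G=|\xi|^2$, $g=1$ and $\delta=1/4$.

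\step{2} Let $m\ge3$. By Taylor's formula, $H''$ has finitely many zeros $q_j$ in $[-R-1,R+1]$, and on this interval
\[
|H''(q)|\ge d(q)^{m-2}/C,\qquad d(q)=\min\big\{1,\min_j|q-q_j|\big\}.
\]
Put $s=\ve^{1/(2m-1)}\ge\ve^{1/5}$, so that $\ell=s^m$ and $\ve/\ell^2=1/s$. Define $\Gamma$ on $[0,\infty)$ by
\[
\Gamma(0)=\Gamma'(0)=0,\qquad \Gamma''(\rho)=s^{1/2}(s+\rho)^{-3/2}.
\]
Then $0\le\Gamma'\le2$. As $\Gamma''$ is decreasing, the Hessian of $\Gamma(|\xi|)$ is at least $\Gamma''(|\xi|)I$. For $|E|\le1+\max_{\ov B_R}|F|$ set
\[
G(E,\xi)=|\xi|^2+\sum_j\Gamma\big(|\xi-z_j(E)|\big),\qquad z_j(E)=\big(q_j,E-H(q_j)\big),
\]
and extend $G$ to be constant in $E$ on each side of this interval. It is bounded and Lipschitz in $E$, uniformly in $\ve$.

Let $|\xi_0|\le R$ and $|F(\xi_0)-E|\le\ve^{1/4}$, and let $d$ be the value of $d(\cdot)$ at the first coordinate of $\xi_0$. If $d<1$, then $|\xi_0-z_j(E)|\le C(s+d)$ for some $j$. Therefore
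\[
D^2_\xi G(E,\cdot)\ \ge\ C^{-1}s^{1/2}(s+d)^{-3/2}I\qquad\text{on }\ov B_{s+d}(\xi_0).
\]
This also holds for $d=1$, because of the term $|\xi|^2$.

If $d\le s$, we obtain (A) with $\delta=s$. If $d>s$, take $\delta=d/4$ and $g=s^{1/2}d^{-3/2}$. By Step 1, $F$ or $-F$ is $(\kappa,\ell)$-convex on $\ov B_{2\delta}(\xi_0)$ with $\kappa=d^{m-2}/C$. Then (B) follows from
\[
C\kappa\ell^3(g\delta)^2\ \ge\ d^{m-3}s^{3m+1}\ \ge\ s^{4m-2}=\ve^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{line}]
We use the standard bounds given by comparison. On $\R\times[0,T+1]$ the function $u$ is bounded and Lipschitz, and $|u^\ve(x,t)-u_0(x)|\le C(t+\sqrt{\ve t})$. Extend $u$ and $f$ from this strip to $\R^2$, constant in $t$ on either side. Fix $x_*\in\R$, put $\ell=\ve^\beta$, and define
\[
\hat u=\begin{cases}u^\ve-\Lambda\ell(1+t)&\text{if }0\le t\le T,\\-\infty&\text{otherwise,}\end{cases}
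\qquad \hat v=u+\ell\sqrt{1+(x-x_*)^2}.
\]
Since $\hat v$ is Lipschitz, \eqref{coarse} holds with some $L\ge\max\{1,\Lip(f)\}$ independent of $\Lambda$ and $x_*$. The active couples form a bounded set.

For large $\Lambda$, the bound on $u^\ve-u_0$ shows that the first point of an active couple has $t>2\ell$, so the second has $t>\ell$. At the first point, the paraboloid test gives
\begin{equation}\label{evsub}
F(\xi)\le f-\Lambda\ell+\ve K,
\end{equation}
also when $t=T$. At the second point, $F(\xi)\ge f-C\ell$ for $\xi\in D^-\hat v$. Thus the gap is $(\Lambda-C)\ell$. Lemma \ref{weight1} and Proposition \ref{comp} give $u^\ve(x_*,t)\le u(x_*,t)+C\ell$, with $C$ independent of $x_*$. The opposite bound follows by applying this one to $-u^\ve$, $-u$ and $\check H$.
\end{proof}

The argument also covers the explicit schemes
\begin{equation}\label{fd}
w_j^{k+1}=w_j^k-\Delta t\,\mathcal H\Big(\frac{w_j^k-w_{j-1}^k}{\Delta x},\frac{w_{j+1}^k-w_j^k}{\Delta x}\Big)+\Delta t\,f(j\Delta x,k\Delta t),\qquad w_j^0=u_0(j\Delta x).
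\end{equation}
Here $\Delta t/\Delta x$ is fixed, $\mathcal H$ is locally Lipschitz, and $\mathcal H(q,q)=H(q)$. Put $L_0=\Lip(u_0)+T\,\Lip(f)$. As in \cite{CL}, the scheme is called monotone if its right side is nondecreasing in $w_{j-1}^k,w_j^k,w_{j+1}^k$ whenever both difference quotients lie in $[-L_0-1,L_0+1]$.

\begin{corollary}\label{scheme}
For every monotone scheme \eqref{fd} and all small $\Delta x$,
\[
|w_j^k-u(j\Delta x,k\Delta t)|\le C(\Delta x)^{\frac m{2m-1}}\qquad\text{for }j\in\mathbb Z,\ 0\le k\Delta t\le T .
\]
\end{corollary}

\begin{proof}
Comparison with translates shows, by induction on $k$, that the difference quotients of $w^k$ are bounded by $L_0$. Hence $|w_j^k-w_j^0|\le Ck\Delta t$. Repeat the preceding proof with $\ve=C_4\Delta x$, where $C_4$ is large, and with $\hat u=w-\Lambda\ell(1+t)$ at grid points with $t\le T$ and $\hat u=-\infty$ elsewhere. Only \eqref{evsub} has to be checked, for $|\xi|\le R+3$ and up to an error $C\ell$.

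If $K\Delta x>1$, then $\ve K>C_4$, and \eqref{evsub} holds because $F(\xi)$ and $f$ are bounded. Let $K\Delta x\le1$. Evaluating the paraboloid inequality at the two spatial neighbors gives $|\xi_1|\le L_0+1/2$. We may then replace the three values at the previous time level by their upper bounds from the paraboloid. By monotonicity,
\[
\xi_2+\Lambda\ell+\mathcal H\big(\xi_1-\tfrac12K\Delta x,\ \xi_1+\tfrac12K\Delta x\big)\ \le\ f+C\Delta t+\tfrac12K\Delta t .
\]
Since $\mathcal H$ is locally Lipschitz and $\mathcal H(\xi_1,\xi_1)=H(\xi_1)$, this is the required inequality.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of the lower bound in Theorem \ref{line}]
{\bf 1.} By the minimality of $m$, there is $q_0$ such that $H^{(i)}(q_0)=0$ for $2\le i<m$ and $H^{(m)}(q_0)\ne0$. The substitution $u\mapsto-u(-x,t)$ changes $H$ into $-H$, so we may assume that $H^{(m)}(q_0)>0$. For small $s>0$ put $q_s=q_0+s$ and
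\[
H_s(w)=s^{-m}\big(H(q_s+sw)-H(q_s)-sH'(q_s)w\big).
\]
Then $H_s(0)=H_s'(0)=0$. By Taylor's formula, $b\le H_s''\le1/b$ on $[-1/2,1/2]$ for some $b>0$ independent of $s$.

Let $s$ range over all sufficiently small powers of $1/2$, and put
\[
z_s=x-x_s-H'(q_s)t,\qquad P_s=q_s(x-x_s)-H(q_s)t,\qquad W(y)=\tfrac14\sqrt{1+y^2}.
\]
Choose the points $x_s$ so that the strips $\{|z_s|\le2,\ 0\le t\le T\}$ are at distance at least $1$ from each other. With $\chi\in\mathcal C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, define for $0\le t\le T$
\[
u=\sum_s\chi(z_s)\Big(P_s+s^{m+1}W(z_s/s^m)\Big),\qquad f=u_t+H(u_x),\qquad u_0=u(\cdot,0),
\]
and extend $f$ constantly in time for $t>T$. Where $|z_s|\le1$ we have $f=s^mH_s(W'(z_s/s^m))$, whose gradient is bounded uniformly in $s$. Elsewhere the derivatives of $u$ up to order two are uniformly bounded. Hence $f$ and $u_0$ are bounded and Lipschitz, and $u$ is the solution of \eqref{cauchy} with $\ve=0$ up to time $T$.

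\step{2} Given a small $\ve$, choose $s$ with $s^{2m-1}\le\ve<(2s)^{2m-1}$. Put
\[
b_1=\inf_\R\big\{\tfrac b4(W')^2+\tfrac12W''\big\}>0,\qquad \psi=P_s+\tfrac12s^{m+1}W(z_s/s^m)+b_1s^mt .
\]
We have $H_s(W'/2)\le\frac12H_s(W')$ and $H_s(W')\ge\frac b2(W')^2$. Therefore, for $|z_s|\le1$,
\[
\psi_t+H(\psi_x)-\ve\psi_{xx}=s^m\Big(b_1+H_s(W'/2)-\tfrac12\ve s^{1-2m}W''\Big)\le s^mH_s(W')=f .
\]
At $t=0$ we have $\psi\le u_0$ for $|z_s|\le1$. For $|z_s|=1$, the upper bound already proved gives
\[
u^\ve-\psi\ \ge\ s/8-b_1s^mT-Cs^m\ \ge\ 0 .
\]
By the maximum principle, $u^\ve\ge\psi$ in the strip $\{|z_s|\le1,\ 0\le t\le T\}$. At the point with $z_s=0$ and $t=T$ we conclude that
\[
u^\ve-u\ \ge\ b_1Ts^m-\tfrac18s^{m+1}\ \ge\ c\,\ve^{\frac m{2m-1}} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} {\sc Alvarez, O., Lasry, J.-M., and Lions, P.-L.} Convex viscosity solutions and state constraints. {\em J. Math. Pures Appl. 76} (1997), 265--288.

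\bibitem{CS} {\sc Caffarelli, L.~A., and Souganidis, P.~E.} A rate of convergence for monotone finite difference approximations to fully nonlinear, uniformly elliptic PDEs. {\em Comm. Pure Appl. Math. 61} (2008), 1--17.

\bibitem{CGM} {\sc Camilli, F., Goffi, A., and Mendico, C.} Quantitative and qualitative properties for Hamilton--Jacobi PDEs via the nonlinear adjoint method. arXiv:2307.12932.

\bibitem{CLP} {\sc Capuzzo-Dolcetta, I., Leoni, F., and Porretta, A.} H\"older estimates for degenerate elliptic equations with coercive Hamiltonians. {\em Trans. Amer. Math. Soc. 362} (2010), 4511--4536.

\bibitem{CDL} {\sc Capuzzo-Dolcetta, I., and Lions, P.-L.} Hamilton--Jacobi equations with state constraints. {\em Trans. Amer. Math. Soc. 318} (1990), 643--683.

\bibitem{CD} {\sc Chaintron, L.-P., and Daudin, S.} Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton--Jacobi equations. arXiv:2506.13255.

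\bibitem{CG} {\sc Cirant, M., and Goffi, A.} Convergence rates for the vanishing viscosity approximation of Hamilton--Jacobi equations: the convex case. arXiv:2502.15495.

\bibitem{CL} {\sc Crandall, M.~G., and Lions, P.-L.} Two approximations of solutions of Hamilton--Jacobi equations. {\em Math. Comp. 43} (1984), 1--19.

\bibitem{DM} {\sc van den Dries, L., and Miller, C.} Geometric categories and o-minimal structures. {\em Duke Math. J. 84} (1996), 497--540.

\bibitem{DNT} {\sc Dutta, P., Nguyen, K.~T., and Tu, S.~N.~T.} On the rate of convergence in superquadratic Hamilton--Jacobi equations with state constraints. arXiv:2508.01528.

\bibitem{Evans} {\sc Evans, L.~C.} Adjoint and compensated compactness methods for Hamilton--Jacobi PDE. {\em Arch. Ration. Mech. Anal. 197} (2010), 1053--1088.

\bibitem{Fleming} {\sc Fleming, W.~H.} The convergence problem for differential games, II. In {\em Advances in Game Theory}, Princeton University Press, 1964, 195--210.

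\bibitem{HT} {\sc Han, Y., and Tu, S.~N.~T.} Remarks on the vanishing viscosity process of state-constraint Hamilton--Jacobi equations. {\em Appl. Math. Optim. 86} (2022), article 3.

\bibitem{Krylov} {\sc Krylov, N.~V.} On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. {\em Probab. Theory Related Fields 117} (2000), 1--16.

\bibitem{LL86} {\sc Lasry, J.-M., and Lions, P.-L.} A remark on regularization in Hilbert spaces. {\em Israel J. Math. 55} (1986), 257--266.

\bibitem{LL89} {\sc Lasry, J.-M., and Lions, P.-L.} Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I. The model problem. {\em Math. Ann. 283} (1989), 583--630.

\bibitem{QSTY} {\sc Qian, J., Sprekeler, T., Tran, H.~V., and Yu, Y.} Optimal rate of convergence in periodic homogenization of viscous Hamilton--Jacobi equations. {\em Multiscale Model. Simul. 22} (2024), 1558--1584.

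\bibitem{Soner} {\sc Soner, H.~M.} Optimal control with state-space constraint I. {\em SIAM J. Control Optim. 24} (1986), 552--561.

\bibitem{TTX} {\sc Tang, T., Teng, Z.-H., and Xin, Z.} Fractional rate of convergence for viscous approximation to nonconvex conservation laws. {\em SIAM J. Math. Anal. 35} (2003), 98--122.

\end{thebibliography}
\end{document}
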